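\documentclass[reqno,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title[Stability and hypercontractivity by comparison]{Stability and hypercontractivity in semilinear nonautonomous parabolic equations: a proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the stability and hypercontractivity estimates of Angiuli and Lunardi for the equation $u_t=\A(t)u+\psi(t,u)$ in $\Rd$, where the elliptic operators $\A(t)$ have unbounded coefficients. Mild solutions are bounded pointwise by solutions of the linear equation, and the linear estimate is deduced from the logarithmic Sobolev inequality through the maximum principle. Neither regularity of mild solutions nor gradient estimates are used. As a result, the differentiability and growth assumptions on the coefficients can be dropped.
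\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Cauchy problem
\begin{equation}\label{CP}
\left\{
\begin{array}{ll}
D_tu(t,x)=(\A(t)u)(t,x)+\psi(t,u(t,x)),\quad & t>s,\ x\in\Rd,\\[1mm]
u(s,x)=f(x), & x\in\Rd,
\end{array}\right.
\end{equation}
for a family of uniformly elliptic operators
$$\A(t)={\rm Tr}(Q(t,x)D^2)+\langle b(t,x),\nabla\rangle,\qquad t\in I,$$
whose coefficients may be unbounded. Here $I$ is $\R$ or an open right halfline. In the presence of a Lyapunov function, the linear equation is governed by a Markov evolution operator $G(t,s)$, which admits an evolution system of measures $\{\mu_t:t\in I\}$; see \cite{KLL}.

Angiuli and Lunardi \cite{AL} studied the mild solutions of \eqref{CP} under the one-sided condition
\begin{equation}\label{psi0}
\xi\,\psi(t,\xi)\le\psi_0\,\xi^2,\qquad t\in I,\ \xi\in\R,
\end{equation}
where $\psi_0\in\R$. For $t\ge s$ they obtained
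\begin{align}
\|u(t,\cdot)\|_\infty&\le e^{\psi_0(t-s)}\|f\|_\infty,\label{sup}\\
\|u(t,\cdot)\|_{L^p(\Rd,\mu_t)}&\le e^{\psi_0(t-s)}\|f\|_{L^p(\Rd,\mu_s)}\label{Lp}
\end{align}
(\cite[Thms. 5.7, 5.9]{AL}; numbers refer to the arXiv version). Their analysis culminates in \cite[Thm. 5.11]{AL}: if the measures $\mu_t$ satisfy logarithmic Sobolev inequalities with constant $K$, and $\eta_0$ is the ellipticity constant, then
\begin{equation}\label{hyper}
\|u(t,\cdot)\|_{L^{p(t)}(\Rd,\mu_t)}\le e^{\psi_0(t-s)}\|f\|_{L^p(\Rd,\mu_s)},\qquad p(t):=1+(p-1)e^{\eta_0(t-s)/K}.
\end{equation}

In \cite{AL}, estimates \eqref{Lp} and \eqref{hyper} come from differentiating a regularized and truncated norm of $u$. For this, $u$ must first be shown to be a classical solution, by means of local H\"older estimates and interpolation theory. The errors due to truncation are then controlled by a global gradient estimate, which requires conditions on the derivatives of the coefficients, and by growth conditions on $Q$ and $b$. The subsequent paper \cite{AAL} treats nonlinearities that depend also on $x$ and $\nabla_xu$, which we do not consider. It proves hypercontractivity under assumptions of both kinds, and it contains a Harnack type pointwise bound for $|u|^p$ in terms of $G(t,s)|f|^p$.

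We prove \eqref{sup}, \eqref{Lp} and \eqref{hyper}, with the same constants and without either kind of additional assumption, in Theorems \ref{stab} and \ref{main}. There are two steps. First, the integral equation alone gives
\begin{equation}\label{dom0}
|u(t,\cdot)|\le e^{\psi_0(t-s)}G(t,s)|f|,
\end{equation}
so that $u$ is never differentiated. This settles \eqref{sup} and \eqref{Lp}, and reduces \eqref{hyper} to the case $\psi\equiv0$. Second, in that case one needs only an upper bound for the derivative of $t\mapsto\int w(t,\cdot)\,d\mu_t$, with $w=(G(t,s)f)^{p(t)}$. Lemma \ref{key} obtains it by applying the maximum principle on a short time interval. The coefficients are estimated only on a fixed ball, and the corresponding error disappears as the interval shrinks, before the ball is enlarged. This is why their growth plays no role.

Apart from textbook real analysis, we use only the basic properties of $G(t,s)$ recalled in Section 2. The theorem that mild solutions are classical, \cite[Thm. 4.1]{AL}, is neither used nor reproved.

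Several ingredients are borrowed. Differentiation along a moving exponent is the method of Gross \cite{Gross}, carried over to linear nonautonomous equations in \cite{GL,ALL}. Adding a multiple of $u$ to make the nonlinearity monotone is a classical device, see \cite{Sat}. So is comparison with a linear problem under a one-sided condition; see, e.g., \cite{RV} for bounded domains. One-sided integral estimates in the spirit of Lemma \ref{key} are familiar for Fokker--Planck--Kolmogorov equations, see, e.g., the entropy estimates of \cite{BRS}. A different approach to hypercontractivity through supersolutions, for semigroups satisfying a curvature condition, is in \cite{Aoki}.

\subsection*{Notations}
$C_b$ denotes bounded continuous functions, with the sup norm $\|\cdot\|_\infty$, and $C^1_b$ denotes bounded $C^1$ functions with bounded gradient. The norm of $L^p(\Rd,\mu_t)$ is written $\|\cdot\|_{p,t}$, and $u(t)$ stands for $u(t,\cdot)$. Integrals with no indicated domain are over $\Rd$. $B_R$ is the open ball of radius $R$ centered at $0$. We fix $\theta\in C_c^\infty(B_2)$ with $0\le\theta\le1$ and $\theta=1$ in $B_1$, and we set $\theta_n(x)=\theta(x/n)$.

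\section{Assumptions and preliminary results}

The following conditions, which are \cite[Hyp. 2.1]{AL}, are in force throughout.

\begin{hyp}\label{base}
\begin{enumerate}[\rm (i)]
\item The entries of $Q$ and $b$ are in $C^{\alpha/2,\alpha}_{\rm loc}(I\times\Rd)$, with $0<\alpha<1$.
\item $Q$ is symmetric, and $\langle Q(t,x)\xi,\xi\rangle\ge\eta_0|\xi|^2$ for some $\eta_0>0$ and all $t\in I$, $x,\xi\in\Rd$.
\item There are constants $a,c>0$ and a nonnegative $\varphi\in C^2(\Rd)$, tending to $+\infty$ at infinity, such that $\A(t)\varphi\le a-c\varphi$ for all $t\in I$.
\end{enumerate}
\end{hyp}

We take these facts from \cite[Thm. 2.2, Prop. 2.4, Thm. 3.7]{KLL}. For $f\in C_b(\Rd)$, the function $v=G(\cdot,s)f$ belongs to $C_b([s,+\infty)\times\Rd)\cap C^{1,2}((s,+\infty)\times\Rd)$ and solves $D_tv=\A(t)v$, $v(s)=f$. The map $(t,s,x)\mapsto(G(t,s)f)(x)$ is continuous for $t\ge s$, and $G(t,r)G(r,s)=G(t,s)$ for $t\ge r\ge s$. For $t>s$,
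$$(G(t,s)f)(x)=\int f(y)\,P(t,s,x,dy),$$
where the $P(t,s,x,\cdot)$ are probability measures equivalent to the Lebesgue measure. By the continuity just stated, they depend measurably on $(t,s,x)$. The same formula defines $G(t,s)f$ for Borel functions $f$, wherever the integral makes sense.

We fix any evolution system of measures, that is, any family of Borel probability measures $\{\mu_t:t\in I\}$ such that
\begin{equation}\label{inv}
\int G(t,s)f\,d\mu_t=\int f\,d\mu_s,\qquad t\ge s,\ f\in C_b(\Rd).
\end{equation}
The tight system used in \cite{AL} is provided by \cite[Thm. 5.4]{KLL}, but we do not need tightness. Identity \eqref{inv} extends to nonnegative Borel functions. Hence each $\mu_s$ is equivalent to the Lebesgue measure, so that ``a.e. in $\Rd$'' is unambiguous, and $s\mapsto\mu_s(B)$ is measurable for each Borel set $B$. By Jensen's inequality,
\begin{equation}\label{contr}
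\|G(t,s)f\|_{p,t}\le\|f\|_{p,s},\qquad 1\le p<\infty.
\end{equation}

In the next lemma, nothing is required of the individual derivatives of $w$ at infinity.

\begin{lemm}\label{key}
Let $[s,\tau]\subset I$ and $w\in C_b([s,\tau]\times\Rd)\cap C^{1,2}((s,\tau]\times\Rd)$. Assume that $h:=D_tw-\A(t)w$ is bounded from above. Then $F(t):=\int w(t)\,d\mu_t$ satisfies
$$F(t)\le F(s)+\int_s^t\Big(\int h(r)\,d\mu_r\Big)dr,\qquad s\le t\le\tau.$$
\end{lemm}

\begin{proof}
{\em Step 1.} Let $z\in C_b([r,t]\times\Rd)\cap C^{1,2}((r,t]\times\Rd)$ satisfy $D_\sigma z-\A(\sigma)z\le0$. Then
\begin{equation}\label{sub}
\int z(t)\,d\mu_t\le\int z(r)\,d\mu_r.
\end{equation}
This follows from the usual maximum principle (\cite[Thm. 2.1]{KLL}), whose proof we recall. For $\eps>0$, the function
$$y(\sigma)=z(\sigma)-G(\sigma,r)z(r)-\eps\big(\varphi+(a+1)(\sigma-r)\big)$$
attains its maximum over $[r,t]\times\Rd$. Since $D_\sigma y-\A(\sigma)y\le-\eps$, it does so at $\sigma=r$, where $y\le0$. Letting $\eps\to0$ gives $z(t)\le G(t,r)z(r)$, and \eqref{inv} yields \eqref{sub}.

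{\em Step 2.} Fix $M>\sup h$. By \eqref{sub} with $z(\sigma)=w(\sigma)-M\sigma$, the function $t\mapsto F(t)-Mt$ is nonincreasing in $[s,\tau]$. By Lebesgue's theorem on monotone functions, $F$ is differentiable a.e., and $F(t)-F(s)\le\int_s^tF'(r)\,dr$. So it suffices to show that
\begin{equation}\label{der}
F'(r)\le\int h(r)\,d\mu_r
\end{equation}
at each $r\in(s,\tau)$ where $F'(r)$ exists.

Let $g\in C^2(\Rd)$ satisfy $g>h(r)$ in $\Rd$ and $g=M$ outside a closed ball $B$. For $t\in(r,\tau]$, set $z(\sigma)=w(\sigma)+(t-\sigma)g$, $r\le\sigma\le t$. Then
$$D_\sigma z-\A(\sigma)z=h(\sigma)-g-(t-\sigma)\A(\sigma)g.$$
Outside $B$, the right hand side equals $h(\sigma)-M<0$. On $B$ it is negative as well if $t-r$ is small, because $h(r)-g$ has a negative maximum on $B$, while $h$ and $\A(\cdot)g$ are continuous on the compact set $[r,\tau]\times B$. For such $t$, \eqref{sub} reads $F(t)\le F(r)+(t-r)\int g\,d\mu_r$. Hence $F'(r)\le\int g\,d\mu_r$.

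Now choose polynomials $h_n$ with $h(r)<h_n<h(r)+1/n$ on $\overline B_{2n}$. The functions $g_n=\theta_nh_n+(1-\theta_n)M$ are admissible choices of $g$. They do not exceed $M+1$ and they converge pointwise to $h(r)$. Fatou's lemma, applied to $M+1-g_n$, gives \eqref{der}.
\end{proof}

\section{Semilinear problems}

Fix $[s,\tau]\subset I$. Let $\nu$ be the finite measure $\mu_t(dx)\,dt$ on $[s,\tau]\times\Rd$. For $g\in L^1(\nu)$, represented by a Borel function, set
$$(Vg)(t,x)=\int_s^t(G(t,r)g(r))(x)\,dr.$$
The operator $V$ preserves positivity, and by \eqref{inv} and Tonelli's theorem
\begin{equation}\label{V}
\int(V|g|)(t)\,d\mu_t=\int_s^t\|g(r)\|_{1,r}\,dr,\qquad s\le t\le\tau.
\end{equation}
Thus, for \emph{every} $t$, the integral $(Vg)(t)$ converges absolutely a.e. in $\Rd$, and it defines an element of $L^1(\Rd,\mu_t)$ that depends only on the class of $g$ in $L^1(\nu)$.

\begin{defi}
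Given $f\in L^1(\Rd,\mu_s)$, a \emph{mild solution} of \eqref{CP} in $[s,\tau]$ is a function $u$ such that $u,\psi(\cdot,u)\in L^1(\nu)$ and, for every $t\in[s,\tau]$,
\begin{equation}\label{mild}
u(t)=G(t,s)f+(V\psi(\cdot,u))(t)\quad\text{a.e. in }\Rd.
\end{equation}
\end{defi}

We shall use the product rule in the following integrated form, where $e_\lambda(t):=e^{\lambda(t-s)}$.

\begin{lemm}\label{shift}
Let $z=G(\cdot,s)f+Vg$, with $f\in L^1(\Rd,\mu_s)$ and $g\in L^1(\nu)$, and let $\lambda\in\R$. Then, at every $t\in[s,\tau]$ and a.e. in $\Rd$,
$$e_\lambda z=G(\cdot,s)f+V\big(e_\lambda(g+\lambda z)\big).$$
\end{lemm}

\begin{proof}
By the evolution law, $G(t,r)z(r)=G(t,s)f+\int_s^rG(t,\sigma)g(\sigma)\,d\sigma$. Multiplying by $\lambda e_\lambda(r)$ and integrating over $r\in(s,t)$, we find
\begin{align*}
(V(\lambda e_\lambda z))(t)&=(e_\lambda(t)-1)G(t,s)f+\int_s^t(e_\lambda(t)-e_\lambda(\sigma))G(t,\sigma)g(\sigma)\,d\sigma\\
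&=e_\lambda(t)z(t)-G(t,s)f-(V(e_\lambda g))(t).
\end{align*}
The exchanges of integrals are justified by \eqref{V}.
\end{proof}

\subsection{Lipschitz continuous nonlinearities}

\begin{hyp}\label{Lip}
The function $\psi:I\times\R\to\R$ is measurable and $\psi(\cdot,0)\in L^1_{\rm loc}(I)$. For each $[s,\tau]\subset I$, the functions $\psi(t,\cdot)$, $t\in[s,\tau]$, have a common Lipschitz constant $L>0$.
\end{hyp}

Existence and uniqueness follow from the usual weighted norm argument, as in \cite[Thm. 3.3]{AL}.

\begin{prop}\label{exist}
Under Hypothesis \ref{Lip}, problem \eqref{CP} has a unique mild solution $u$ in $[s,\tau]$ for each $f\in L^1(\Rd,\mu_s)$. If $f\in C_b(\Rd)$, then $u\in C_b([s,\tau]\times\Rd)$.
\end{prop}

\begin{proof}
Let $\Gamma u$ be the right hand side of \eqref{mild}. By \eqref{V},
$$\|(\Gamma u-\Gamma v)(t)\|_{1,t}\le L\int_s^t\|u(r)-v(r)\|_{1,r}\,dr.$$
So $\Gamma$ is a $\frac12$-contraction of $L^1(\nu)$ for the norm $\int_s^\tau e^{-2Lt}\|u(t)\|_{1,t}\,dt$. If $u$ is its fixed point, the representative $\Gamma u$ satisfies \eqref{mild} for every $t$. Any two mild solutions agree in $L^1(\nu)$, and then by \eqref{mild} they agree a.e. in $\Rd$ for every $t$.

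If $f$ and $u$ are bounded and continuous, so is $\Gamma u$, by dominated convergence. Indeed, the integrand $(G(t,r)\psi(r,u(r)))(x)$, extended by $0$ for $t<r$, is continuous in $(t,x)$ for $t\ne r$, and its modulus is at most $|\psi(r,0)|+L\|u\|_\infty$. On $C_b([s,\tau]\times\Rd)$, the map $\Gamma$ is a $\frac12$-contraction for the norm $\sup_te^{-2Lt}\|u(t)\|_\infty$, so it has a fixed point there too.
\end{proof}

The case $\kappa=0$ of the next proposition is \eqref{dom0}. Positive values of $\kappa$ are needed only in Remark \ref{further}.

\begin{prop}\label{dom}
Assume Hypothesis \ref{Lip}, and let $\psi_0\in\R$, $\kappa\ge0$ be such that
\begin{equation}\label{oneside}
\xi\,\psi(t,\xi)\le\psi_0\,\xi^2+\kappa|\xi|
\end{equation}
for $t\in[s,\tau]$, $\xi\in\R$. Then for each $f\in L^1(\Rd,\mu_s)$ and $t\in[s,\tau]$ the mild solution satisfies
\begin{equation}\label{dom1}
|u(t)|\le e^{\psi_0(t-s)}G(t,s)|f|+\kappa\int_s^te^{\psi_0(t-r)}dr\quad\text{a.e. in }\Rd.
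\end{equation}
\end{prop}

\begin{proof}
Increasing $L$, we may assume that $k:=L+\psi_0\ge0$. Dividing \eqref{oneside} by $|\xi|$ and letting $\xi\to0^\pm$ gives $|\psi(t,0)|\le\kappa$. The function $\xi\mapsto\psi(t,\xi)+L\xi$ is nondecreasing. Together with \eqref{oneside}, this shows that it lies in $[-\kappa,k\xi+\kappa]$ for $\xi\ge0$, and in $[k\xi-\kappa,\kappa]$ for $\xi\le0$. Thus the one-sided condition becomes two-sided:
$$|\psi(t,\xi)+L\xi|\le k|\xi|+\kappa.$$
By Lemma \ref{shift} with $\lambda=L$, the function $U:=e_L|u|$ therefore satisfies
$$U\le G(\cdot,s)|f|+V(kU+\kappa e_L).$$
Let $W$ be $e_L$ times the right hand side of \eqref{dom1}. Then $W=e_kG(\cdot,s)|f|+\beta$, where $\beta=\beta(t)$ solves $\beta'=k\beta+\kappa e_L$, $\beta(s)=0$. Lemma \ref{shift} with $g=0$ and $\lambda=k$, together with $G(t,r)1=1$, gives
$$W=G(\cdot,s)|f|+V(kW+\kappa e_L).$$
Subtracting, we get $(U-W)^+\le kV((U-W)^+)$. By \eqref{V}, the integrable function $m(t):=\|(U-W)^+(t)\|_{1,t}$ satisfies $m(t)\le k\int_s^tm(r)\,dr$ for every $t\in[s,\tau]$. Gronwall's lemma yields $m\equiv0$, which is \eqref{dom1}.
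\end{proof}

\subsection{Locally Lipschitz continuous nonlinearities}

For bounded data, a truncation allows us to replace Hypothesis \ref{Lip} by the following one.

\begin{hyp}\label{locLip}
The function $\psi$ is continuous, and on each compact subset of $I\times\R$ it is Lipschitz continuous in $\xi$, uniformly in $t$.
\end{hyp}

\begin{prop}\label{bounded}
Assume Hypothesis \ref{locLip}, and let \eqref{oneside} hold for $t\in[s,\tau]$ and $|\xi|\le R$, where $R>0$. Let $f\in C_b(\Rd)$ be such that
$$\rho(t):=e^{\psi_0(t-s)}\|f\|_\infty+\kappa\int_s^te^{\psi_0(t-r)}dr\le R,\qquad s\le t\le\tau.$$
Then \eqref{CP} has a unique mild solution in $C_b([s,\tau]\times\Rd)$, and $\|u(t)\|_\infty\le\rho(t)$ for $s\le t\le\tau$.
\end{prop}

\begin{proof}
Let $\xi_R$ be the point of $[-R,R]$ closest to $\xi$, and set
$$\psi_R(t,\xi)=\psi(t,\xi_R)+\psi_0(\xi-\xi_R).$$
This function satisfies Hypothesis \ref{Lip}. It satisfies \eqref{oneside} for all $\xi$, since for $|\xi|>R$
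$$\xi\,\psi_R(t,\xi)\le|\xi|(\psi_0R+\kappa)+\psi_0|\xi|(|\xi|-R)=\psi_0\xi^2+\kappa|\xi|.$$
By Propositions \ref{exist} and \ref{dom}, the problem with nonlinearity $\psi_R$ has a continuous mild solution $u$ with $|u(t)|\le\rho(t)\le R$ a.e., hence everywhere. So $u$ is a mild solution of \eqref{CP}. Two bounded mild solutions of \eqref{CP} both solve the problem with nonlinearity $\psi_{R'}$ for $R'$ large, so they coincide by Proposition \ref{exist}.
\end{proof}

\section{Stability of the null solution}

By uniqueness, the solutions constructed on the intervals $[s,\tau]$ agree as $\tau$ varies. The stability estimates are now immediate.

\begin{thm}\label{stab}
Assume Hypothesis \ref{base} and condition \eqref{psi0}, and let $s\in I$.
\begin{enumerate}[\rm (i)]
\item Under Hypothesis \ref{locLip}, for each $f\in C_b(\Rd)$ problem \eqref{CP} has a unique mild solution belonging to $C_b([s,\tau]\times\Rd)$ for all $\tau>s$. It satisfies \eqref{sup} for every $t\ge s$.
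\item Under Hypothesis \ref{Lip}, for each $p\in[1,+\infty)$ and $f\in L^p(\Rd,\mu_s)$ problem \eqref{CP} has a unique mild solution belonging to $L^p([s,\tau]\times\Rd,\nu)$ for all $\tau>s$. It satisfies \eqref{dom0} and \eqref{Lp} for every $t\ge s$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), apply Proposition \ref{bounded} on each $[s,\tau]$, with $\kappa=0$ and $R$ large. For (ii), Proposition \ref{exist} gives existence and uniqueness in the larger space $L^1(\nu)$, and Proposition \ref{dom} gives \eqref{dom0}. Then \eqref{contr} yields \eqref{Lp}, and in particular $u\in L^p(\nu)$.
\end{proof}

\begin{rmk}\label{further}
Under Hypothesis \ref{locLip}, Proposition \ref{bounded} also contains the theorems of \cite{AL} on existence in the large and on linearized stability.

(a) Suppose that $\xi\psi(t,\xi)\le k(1+\xi^2)$ in $[s,\tau]\times\R$, with $k>0$. Then \eqref{oneside} holds with $\psi_0=k$ and $\kappa=k+\max_{[s,\tau]\times[-1,1]}|\psi|$. So the solution exists in the whole of $[s,\tau]$ for every $f\in C_b(\Rd)$. This is \cite[Thm. 4.5]{AL}.

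(b) Suppose that $\psi(t,0)=0$ and $\partial_\xi\psi(t,0)\le-\omega_0<0$ for $t\ge s$, and that $\partial_\xi\psi(t,\cdot)$ is continuous near $0$, uniformly in $t\ge s$. Given $\omega\in[0,\omega_0)$, there is $R>0$ such that $\xi\psi(t,\xi)\le-\omega\xi^2$ for $t\ge s$, $|\xi|\le R$. If $\|f\|_\infty\le R$, the solution is therefore global and $\|u(t)\|_\infty\le e^{-\omega(t-s)}\|f\|_\infty$. This is \cite[Thm. 5.5]{AL}, with constant $1$ in place of $2$.
\end{rmk}

For hypercontractivity we assume the logarithmic Sobolev inequalities in the form of \cite[Hyp. 5.10]{AL}.

\begin{hyp}\label{LSI}
For some $K>0$ and all $r\in I$, $\gamma>1$, $g\in C^1_b(\Rd)$,
\begin{equation}\label{logsob}
\int|g|^\gamma\log|g|\,d\mu_r\le\|g\|_{\gamma,r}^\gamma\log\|g\|_{\gamma,r}+\gamma K\int_{\{g\ne0\}}|g|^{\gamma-2}|\nabla g|^2d\mu_r.
\end{equation}
\end{hyp}

Inequality \eqref{logsob} then holds for every bounded $g\in C^1(\Rd)$ with positive infimum, even if $\nabla g$ is unbounded. Indeed, if $|\nabla g|\notin L^2(\Rd,\mu_r)$, the right hand side is $+\infty$. Otherwise, apply \eqref{logsob} to $g_n=1+\theta_n(g-1)\in C^1_b(\Rd)$. These functions equal $g$ in $B_n$, take values in a fixed compact subset of $(0,+\infty)$, and satisfy $|\nabla g_n|\le|\nabla g|+C$ with $C$ independent of $n$. So we may pass to the limit by dominated convergence.

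\begin{thm}\label{main}
Assume Hypotheses \ref{base}, \ref{Lip}, \ref{LSI} and condition \eqref{psi0}. Let $s\in I$, $p\in(1,+\infty)$ and $p(t)=1+(p-1)e^{\eta_0(t-s)/K}$. For each $f\in L^p(\Rd,\mu_s)$ and $t\ge s$, the mild solution of \eqref{CP} satisfies $u(t)\in L^{p(t)}(\Rd,\mu_t)$ and
$$\|u(t)\|_{p(t),t}\le e^{\psi_0(t-s)}\|f\|_{p,s}.$$
\end{thm}

\begin{proof}
By \eqref{dom0}, it is enough to show that
\begin{equation}\label{lin}
\|G(t,s)f\|_{p(t),t}\le\|f\|_{p,s},\qquad 0\le f\in L^p(\Rd,\mu_s).
\end{equation}

{\em Step 1.} Let $f\in C_b(\Rd)$ have positive infimum, and normalize it so that $\|f\|_{p,s}=1$. Fix $\tau>s$, and for $t\in[s,\tau]$ set
$$v(t)=G(t,s)f,\qquad w(t)=v(t)^{p(t)},\qquad F(t)=\int w(t)\,d\mu_t.$$
Since $\inf f\le v\le\sup f$, the function $w$ has the regularity required in Lemma \ref{key}. The chain rule, ellipticity and the identity $\eta_0(p(t)-1)=Kp'(t)$ give
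\begin{align*}
h:=D_tw-\A(t)w&=p'(t)v^{p(t)}\log v-p(t)(p(t)-1)v^{p(t)-2}\langle Q\nabla v,\nabla v\rangle\\
&\le p'(t)\Big(v^{p(t)}\log v-p(t)Kv^{p(t)-2}|\nabla v|^2\Big).
\end{align*}
In particular, $h$ is bounded from above. By \eqref{logsob} with $g=v(t)$ and $\gamma=p(t)$,
$$\int h(t)\,d\mu_t\le\frac{p'(t)}{p(t)}F(t)\log F(t)\le C\,(F(t)-1)^+,\qquad s<t\le\tau,$$
for some constant $C$, because $F$ is positive and bounded and $\log F\le F-1$. As $F(s)=1$, Lemma \ref{key} yields
$$(F(t)-1)^+\le C\int_s^t(F(r)-1)^+dr,\qquad s\le t\le\tau.$$
By Gronwall's lemma, $F\le1$. Since $\tau$ is arbitrary, \eqref{lin} holds for $f$.

{\em Step 2.} Let $0\le f\in L^p(\Rd,\mu_s)$, and let $f_n\in C_b(\Rd)$ converge to $f$ in $L^p(\Rd,\mu_s)$. Replacing $f_n$ by $|f_n|+1/n$, we may assume that Step 1 applies to each $f_n$. For fixed $t$, by \eqref{contr} a subsequence of $G(t,s)f_n$ converges to $G(t,s)f$ a.e. in $\Rd$, and Fatou's lemma gives \eqref{lin}.
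\end{proof}

\begin{rmk}
Theorem \ref{main} covers operators excluded in \cite[Thm. 5.11]{AL} and in \cite{AAL}. Take $d=1$, $q(x)=4+\sin(x^2)$ and
$$\A\zeta=e^{x^2/2}\big(q\,e^{-x^2/2}\zeta'\big)'=q\zeta''+(q'-xq)\zeta'.$$
Hypothesis \ref{base} holds with $\eta_0=3$ and $\varphi(x)=x^2$, since $\A\varphi\le10-2\varphi$. The standard Gaussian measure is the reversible measure of this diffusion, and it satisfies \eqref{logsob} with $K=1/2$ by \cite{Gross}. Hence \eqref{hyper} holds with $p(t)=1+(p-1)e^{6(t-s)}$. On the other hand, the condition $|q'|\le Cq$, which is part of the assumptions for the gradient estimates in both papers, fails.
\end{rmk}

\end{document}
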